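# A short proof of the secrecy bounds for the deterministic interference channel with conferencing transmitters, and its exact symmetric capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohapatra and Murthy bounded the secrecy rate of the symmetric linear deterministic interference channel with rate-limited transmitter cooperation. They used four separate arguments, with signal partitions that depend on the interference regime. We obtain all four bounds from one application of Shannon's bound on the size of a key, followed by two additions. We then close the gap between their inner and outer bounds, using a single linear code for all regimes.

## 1. Model, previous work and results

Let $m,n,C$ be nonnegative integers, and put
$$q=\max(m,n),\qquad d=|m-n|,\qquad e=(m-n)^+.$$
Let $D$ be the downshift on $\mathbb F_2^q$. For $k\le q$, write $x[k]=D^{q-k}x$. This is the top $k$ bits of $x$ moved to the bottom, and it is zero if $k\le0$. The channel is
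$$Y_1=X_1[m]+X_2[n],\qquad Y_2=X_2[m]+X_1[n].$$
Signals denote blocks of $N$ channel uses, and shifts act on each use separately.

Transmitter $i$ has a uniform message $W_i$ of rate $R_i$ and private randomness. These four variables are independent. The transmitters confer, possibly interactively, over secure links carrying $C$ bits per use in each direction. Whatever a transmitter sends is a function of its message, its randomness and the conference bits received so far.

A rate pair is *achievable* if, as $N\to\infty$, receiver $i$ decodes $W_i$ with vanishing error probability and $I(W_i;Y_j)=o(N)$ for $j\ne i$. Let $C_s$ be the supremum of the $R$ for which $(R,R)$ is achievable. An upper bound under this weak secrecy condition also holds under perfect secrecy, $I(W_i;Y_j)=0$.

We take the main theorem of [1] to be its first listed contribution: Theorems 1–4, combined there as Corollary 1.

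**Theorem A (Mohapatra–Murthy).**

- **(a)** $C_s\le\frac13(2C+3m-2n)$ if $n\le m$, and $C_s\le\frac13(2C+n)$ if $n>m$.
- **(b)** $C_s\le 2C+(2m-n)^+$ if $n>m$.
- **(c)** $C_s=0$ if $n=m$.

Part (a) is Theorem 1 of [1], part (b) is Theorems 2 and 3, and part (c) is Theorem 4.

### Previous work

The proof in [1, Appendices A–D] has more than fifty displayed steps. It cuts the inputs into two, three or four pieces, depending on the bound, and chooses side information for each bound separately. I know of no simpler published proof with cooperation. The same paper gives codes for each regime, which meet the known outer bounds only for some parameters.

Wang and Tse [2] found the capacity region without secrecy. For $C=0$, the value of $C_s$ follows from [1], the codes of Geng, Tandon and Jafar [3], and a further converse of Chen [4, Theorem 2]. Li and Chen [5] found how much common randomness removes the secrecy penalty in the generalized degrees of freedom of the Gaussian channel.

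### What is new

Section 2 proves Theorem A by one short argument. There is no case-by-case partition of the signals. Part (b), which takes two appendices in [1], becomes the first step in the proof of (a).

Sections 3 and 4, which are not needed for Theorem A, prove the following stronger result. To my knowledge it is new for general $C>0$.

**Theorem B.** If $m\ne n$, then $C_s=e+f$, where
$$f=\min\left\{n,\ \ \frac{2C+n}{3},\ \ \frac{2C+(n-d)^+}{2},\ \ 2C+(n-2d)^+\right\}.$$
This rate is achievable by a linear code with zero error and perfect secrecy.

Theorem B improves both sides of [1]:

| $(m,n,C)$ | Inner bound in [1] | $C_s$ | Outer bound in [1] |
|---|---|---|---|
| $(2,4,2)$ | $5/2$ | $8/3$ | $8/3$ |
| $(2,8,2)$ | $3$ | $3$ | $4$ |

It also shows that the symmetric capacities under weak, strong and perfect secrecy always agree. In [1, Theorem 5] this is shown only where the bounds of that paper meet.

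The appendix derives the Gaussian outer bounds [1, Theorems 6–8] for completeness. The Gaussian inner bounds of [1] are not treated here.

## 2. Proof of Theorem A

From now on, all entropies and mutual informations are divided by $N$, and $a\lesssim b$ means $a\le b+o(1)$. Say that $Z$ *decodes* $W_i$ if $H(W_i|Z)\to0$. By Fano's inequality, $Y_i$ decodes $W_i$.

Let $V$ be the conference transcript, so $H(V)\le2C$. The event $\{V=v\}$ is the intersection of a condition on transmitter 1's message and randomness with a condition on transmitter 2's. Hence, as observed by Willems [6], $(W_1,X_1)$ and $(W_2,X_2)$ are independent given $V$. It follows that $W_i-(V,X_i[m])-Y_i$ is a Markov chain, so
$$(V,X_i[m])\ \text{ decodes }\ W_i. \tag{1}$$

For any random variable $K$, secrecy at receiver 2 and then decodability at receiver 2 give
$$I(W_1;K,Y_2)\lesssim H(K|Y_2)\lesssim H(K|Y_2,W_2). \tag{2}$$
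Call $K$ a *key* if $(K,Y_2)$ decodes $W_1$. By (2), every key satisfies $R_1\lesssim H(K|W_2)$. This is Shannon's bound [7]. If $m=n$, then $Y_1=Y_2$ and a constant is a key, which proves **(c)**.

**Step 1: find a key.** Put $t=(n-m)^+$, so that $n-t=m-e$. Shifting $Y_2$ down by $t$ levels gives
$$X_1[m-e]=D^tY_2+X_2[m-t].$$
Let $E$ consist of the remaining $e$ bits of $X_1[m]$ in each use. By (1), $(V,X_2[m-t],E)$ is a key. Thus
$$R_1\lesssim e+H(V,X_2[m-t]\mid W_2). \tag{3}$$
If $n>m$, then $e=0$ and $m-t=2m-n$, which proves **(b)**.

**Step 2: add $R_2$.** By (1), $R_2\lesssim I(W_2;V,X_2[m])$. Since $X_2[m-t]$ is a function of $X_2[m]$, adding this to (3) gives
$$R_1+R_2\lesssim e+H(V,X_2[m]). \tag{4}$$

**Step 3: add $R_1$.** The vector $X_2[m]$ has at most $e$ bits beyond $X_2[n]$, so the right side of (4) is at most $2e+2C+H(X_2[n]\mid V)$. On the other hand,
$$R_1\lesssim I(W_1;Y_1)\le H(Y_1)-H(Y_1|W_1,X_1,V)\le q-H(X_2[n]\mid V).$$
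Adding the two bounds gives
$$2R_1+R_2\le 2C+q+2e, \tag{5}$$
which proves **(a)**. ∎

The last estimate on $R_1$ is the standard interference bound, also used in [1] and [8]. The saving comes from Steps 1 and 2: transmitter 2's signal and the transcript must together carry both $W_2$ and all but $e$ bits per use of a key for $W_1$.

**Remark (asymmetric channels).** Suppose $Y_1=X_1[m_1]+X_2[n_1]$ and $Y_2=X_2[m_2]+X_1[n_2]$, with conference rates $C_{12},C_{21}$. Put $t=(n_2-m_1)^+$ and $e=(m_1-n_2)^+$. Then $X_1[m_1-e]=D^tY_2+X_2[m_2-t]$, and the same steps give
$$R_1\le C_{12}+C_{21}+e+(m_2-t)^+,$$
$$2R_1+R_2\le C_{12}+C_{21}+e+\max(m_1,n_1)+(m_2-n_1)^+.$$
These bounds and their mirror images contain the asymmetric extensions stated after Theorems 1 and 2 of [1]. The first also extends Theorem 3, whose partition, as [1] notes, does not easily generalize.

## 3. The converse in Theorem B

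Clearly $C_s\le q=e+n$. Since $q+2e=n+3e$, inequality (5) gives $3(C_s-e)\le2C+n$.

If $n>m$, then $m=n-d$ and $m-t=n-2d$. The other two bounds therefore follow from (4) and (3).

Now let $m>n$, so that $e=d$. The argument below extends to $C>0$ a bound of Chen [4]. Put
$$T=D^d,\qquad S_i=TX_i,\qquad B_i=(V,TS_i),$$
so that $Y_1=X_1+S_2$ and $Y_2=X_2+S_1$. We have $TY_1=S_1+TS_2$, and $T$ discards $d$ bits. Independence given $V$ therefore yields
$$I(W_1;TY_1)\le I(W_1;V,S_1)=I(W_1;B_1)+I(W_1;S_1|B_1),$$
$$I(W_1;Y_1|TY_1)\le d-H(Y_1|TY_1,W_1,X_1,V)=d-H(S_2|B_2).$$
The left sides sum to $I(W_1;Y_1)$. Add these two inequalities and their mirror images to get
$$R_1+R_2-2d\lesssim\Delta_1+\Delta_2,\qquad \Delta_i:=I(W_i;B_i)-H(S_j|B_j,W_j)\quad(j\ne i). \tag{6}$$

Since $TS_1=TY_2+S_2$, the variable $B_1$ is a function of $(Y_2,B_2,S_2)$. By (2),
$$I(W_1;B_1)\lesssim H(B_2,S_2|Y_2,W_2)\le H(B_2|Y_2,W_2)+H(S_2|B_2,W_2).$$
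Hence $\Delta_1\lesssim H(B_2|Y_2,W_2)$. We use this in two ways.

First, since $\Delta_2\le I(W_2;B_2)$,
$$\Delta_1+\Delta_2\lesssim H(B_2)\le2C+(n-d)^+.$$
Second, since $TS_2=T^2Y_2+T^2S_1$,
$$\Delta_1\lesssim H(V,T^2S_1)\le2C+(n-2d)^+,$$
and the same bound holds for $\Delta_2$ by symmetry. Substituting each estimate into (6) gives the two remaining bounds. Thus $C_s\le e+f$. ∎

## 4. One code for all regimes

The code combines three known devices: zero-forcing of shared data [1, 2], shared random pads [1, 5], and aligned jamming [1, 3, 8]. We use them at rates $k_1,k_2,k_3$ respectively.

For $C\ge n$ we have $f=n$, so we may assume $C\le n$. Then $f\ge C$. Define the nonnegative numbers
$$k_1=(2C-f)^+,\qquad k_2=2(C-k_1),\qquad k_3=(f-2C)^+.$$
They satisfy $k_1+k_2+k_3=f$ and $k_1+k_2/2=C$. By the definition of $f$,
$$\begin{aligned}
k_3&\le(n-2d)^+,\\
k_2+2k_3=2f-2C&\le(n-d)^+,\\
k_1+2k_2+3k_3=3f-2C&\le n.
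\end{aligned}\tag{7}$$
Take blocks of $N=6$ uses, so that $Nk_1$, $Nk_2/2$ and $Nk_3$ are integers. Let $T=D^d$ act on $(\mathbb F_2^q)^N$. It is nilpotent because $d\ge1$.

**Lemma.** There are subspaces $A_j$ of dimension $Nk_j$, for $j=1,2,3$, such that $T^{j-1}$ is injective on $A_j$ and the sum
$$A_1+A_2+TA_2+A_3+TA_3+T^2A_3$$
is direct and supported on the top $n$ levels.

Related existence criteria are known for splitting subspaces [9]. We give a direct construction.

*Proof.* Group the $Nn$ unit vectors on the top $n$ levels into *chains*, according to channel use and level modulo $d$. List them as $g_1,\dots,g_{Nn}$, chain by chain, with longer chains first and each chain from bottom to top. Then $Tg_p=g_{p-1}$ unless $g_p$ begins a chain.

Cut an initial segment of the list into $Nk_3$ intervals of length 3, then $Nk_2$ of length 2, then $Nk_1$ of length 1. By (7), they fit.

An interval of length $j$ meets only chains of size at least $j$. This is clear if $j=1$ or $n\ge jd$. Otherwise the chains of size $j$ fill the first $jN(n-(j-1)d)^+$ positions. By (7), this number is at least $3Nk_3$ for $j=3$, and at least $N(3k_3+2k_2)$ for $j=2$, as required.

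In particular, each interval meets at most two chains. To an interval of length $j$, assign the vector

- $v=g_p$, if the interval lies in one chain and ends at position $p$;
- $v=g_p+g_{p+j}$, if it meets two chains and the first of them ends at position $p$.

For $0\le i<j$, the vector $T^iv$ equals $g_{p-i}$ or $g_{p-i}+g_{p-i+j}$, respectively. These $j$ vectors have disjoint supports, and each contains exactly one position of the interval.

We claim that all these vectors, over all intervals, are independent. Suppose $h\ge1$ of them sum to zero. They cover at least $h$ distinct positions, each at least twice, so all of them have weight two. The smallest covered position is then the smaller position of two of the vectors. Both must come from the interval that crosses the end of that position's chain. But vectors from one interval have disjoint supports, a contradiction.

Let $A_j$ be the span of the vectors $v$ assigned to intervals of length $j$. ∎

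Let $A_0$ be the space of the bottom $e$ levels. It is independent of the sum in the lemma.

**The channel is invertible.** Write it as
$$Y_1=GX_1+FX_2,\qquad Y_2=FX_1+GX_2,$$
where $(G,F)=(I,T)$ if $m>n$, and $(G,F)=(T,I)$ if $m<n$. Applying this map twice multiplies each input by $I+T^2$, which is invertible. Note also that $G$ is the identity on $A_0$ and $F$ vanishes on $A_0$.

**Encoding.** The messages are $W_1=(a_0,a_1,a_2,a_3)$ and $W_2=(b_0,b_1,b_2,b_3)$, with $a_j,b_j\in A_j$. Each has rate $e+f$. Transmitters 1 and 2 privately draw uniform vectors $r\in A_3$ and $s\in A_3$, respectively.

Over the conference they exchange $a_1$ and $b_1$, and each supplies half the bits of a uniform $\kappa\in A_2$. This costs $k_1+k_2/2=C$ bits per use in each direction. The exchange for each block takes place during the previous block. This respects causality and costs one initial idle block, which does not affect the asymptotic rate.

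Both transmitters compute the input pair $(U_1,U_2)$ whose channel output is $(a_1+F\kappa,\ b_1+F\kappa)$. They send
$$X_1=U_1+a_0+a_2+Ga_3+Fr,\qquad X_2=U_2+b_0+b_2+Gb_3+Fs.$$

**Decoding and secrecy.** Receiver 1 gets
$$Y_1=\big[a_0+a_1+Ga_2+G^2a_3\big]+\big[F(b_2+\kappa)+GF(b_3+r)+F^2s\big].$$
We have $\{G,F\}=\{I,T\}$ and $\{G^2,GF,F^2\}=\{I,T,T^2\}$. By the lemma, the seven terms lie in independent subspaces, and receiver 1 recovers $W_1$ exactly.

The triple $(b_2+\kappa,\ b_3+r,\ s)$ is uniform and independent of $(W_1,W_2)$. Since $Y_1$ is a function of this triple and $W_1$, we have $I(W_2;Y_1)=0$. The same holds for receiver 2 by symmetry. This proves Theorem B. ∎

## Appendix: the Gaussian outer bounds

Let $Y_i=h_dX_i+h_cX_j+Z_i$ for $j\ne i$, with independent standard Gaussian noises, power constraint $P$ and real conference rate $C$. As in [1], put $L=h_dX_1+Z_1$ and $S_i=h_cX_i+\tilde Z_i$, where the $\tilde Z_i$ are fresh standard Gaussian noises. Write $X,Y,S$ for the pairs.

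Theorems 6, 7 and 8 of [1] bound the symmetric rate by the maxima over $|\rho|\le1$ of
$$\tfrac13\big[2C+I(X;Y_1)+I(X;Y|S)\big],\qquad 2C+I(X;L|Y_2),\qquad I(X;Y_1|Y_2), \tag{8}$$
respectively. Here each expression is evaluated for one channel use, with Gaussian inputs of covariance $Q_\rho=P\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}$.

*Proof.* Secrecy gives $R_1\lesssim I(W_1;K|Y_2)$ for every key $K$. Both $(V,L)$ and $Y_1$ are keys, the former by the argument for (1). They give the block forms of the second and third bounds.

For the first bound we follow [1]. Conditioning as in Step 3 gives
$$R_i\lesssim I(X;Y_i)-I(X_j;S_j|V)\qquad(j\ne i).$$
Add these two inequalities to $R_1\lesssim I(X;Y_1|Y_2)$:
$$2R_1+R_2\lesssim I(X;Y_1)+I(X;Y)-I(X;S|V)\le I(X;Y_1)+I(X;Y|S)+2C.$$
The last step uses $I(X;Y)\le I(X;Y|S)+I(X;S|V)+H(V)$.

It remains to pass to one channel use. Let $\rho P$ be the time average of $\mathbb E[X_1X_2]$. The time-averaged second-moment matrix of $X$ is at most $Q_\rho$ in the semidefinite order. Each information term in (8) has the form $h(A|B)$ minus a fixed noise entropy. Let $M$ be the optimal linear predictor of $A$ from $B$ for Gaussian inputs of covariance $Q_\rho$, applied to each use. Then $h(A|B)\le h(A-MB)$. By the Gaussian maximum-entropy inequality, this is at most the one-use Gaussian value. ∎
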